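# Can Controlled Stochastic Real-Time Systems Be Tamed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand, Bouyer, Brihaye and Carlier showed that the probability of an ω-regular property can be approximated in reactive stochastic timed automata and in generalized semi-Markov processes without fixed delays. They proposed to extend their approach to systems with a controller. We show that no such extension exists in general, and for generalized semi-Markov decision processes (GSMDPs) we determine which delay distributions allow one.

First, we describe a generic mechanism by which a fully observed system runs a probabilistic automaton on the logarithms of probabilities of rare events. Then, we implement it in decision stochastic timed automata and in GSMDPs. In both models it is undecidable whether the maximal reachability probability is 1 or at most ε, although the systems regenerate under every strategy. Finally, we give an approximation scheme for ω-regular properties of GSMDPs whose delays have unbounded support. This yields a dichotomy: for controllers that observe the past, and for any class of expolynomial distributions containing the exponential distribution of rate 1, values are computable if and only if no distribution in the class has bounded support.

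## 1 Introduction

A real-time system with random delays is a Markov chain on an uncountable state space. Building on the decisive Markov chains of Abdulla, Ben Henda and Mayr [1], the authors of [6] identified conditions under which such a chain can be analysed algorithmically. Roughly, the chain should return almost surely to a well-behaved set of states, called an attractor. Reactive stochastic timed automata and generalized semi-Markov processes without fixed delays meet these conditions. Their ω-regular probabilities can therefore be approximated to any precision, provided the integrals involved can be evaluated.

Scheduling, maintenance and concurrency require models that also contain choices, and [6] leaves these for future work. The quantity of interest is then the *value*: the supremum, over all strategies of a controller, of the probability of the objective.

Both tame classes have long had controlled versions, namely decision stochastic timed automata (DSTA) [7, 8] and GSMDPs [25]. Almost-sure winning is decidable even in two-player games of this kind [10]. However, the value can be 1 although no strategy wins almost surely. Whether the value is 1 is decidable for DSTA with one clock [7]. To our knowledge, both this problem and the approximation of the value have remained open for general DSTA and GSMDPs.

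Our first contribution is a generic obstruction, which we call a *relay*. Its controller is offered coins with random biases and may give up and start afresh whenever new coins are offered. The value depends on the ratio between the probabilities of winning and of losing in one attempt. We arrange that this ratio can be large only if the logarithms of the successive biases follow an accepting computation of a probabilistic automaton.

Our second contribution is to implement relays in the two models. It follows that the value 1 problem is undecidable, and that the value cannot be approximated within any additive error smaller than 1/2. There is no adversary and no fixed delay. For DSTA, exponential delays suffice. For GSMDPs, it suffices to add to exponential delays any one expolynomial distribution with bounded support, such as the uniform distribution on [0,1]. If the controller observes remaining times, which are the states used in [6], exponential delays alone suffice.

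Our third contribution is the converse for controllers that observe the past. If all delays have unbounded support, the value of every ω-regular objective is computable and the value 1 problem is decidable. Thus deadlines are exactly what makes these GSMDPs intractable.

Section 2 states the results, and Sections 3–5 prove them. Two routine lemmas are proved in the appendix.

**Other related works.** Exact threshold problems are undecidable for stochastic timed games [9, 2]. There, players choose delays with infinite precision, and the reductions give no gap between positive and negative instances. In our models the controller never chooses a delay.

Approximation schemes for infinite Markov decision processes are known under contraction, absorption or decisiveness assumptions [24, 19, 5]. For general delay distributions, refinable abstractions give sound bounds [22, 15]. Our results show that no computable sequence of upper bounds converges to the value on all systems.

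Probabilistic automata are a standard source of inapproximability for partially observed systems [23], and amplification by repetition is standard too [17]. They have also been used for two fully observed models: recursive Markov decision processes [16], and weighted timed games [20], where an adversary punishes simulation errors. That a controller can profit from waiting for rare timings was observed in [10, 7]. What is new in our reduction is the encoding in the exponents of rare events, with errors punished by chance alone. Our positive result adapts the collapsing of end components in finite systems [3, 21].

## 2 Preliminaries

In this section we define the models, state the results, and recall the undecidable problem that we use.

### 2.1 Controlled stochastic transition systems

A *controlled stochastic transition system* (controlled STS) consists of a standard Borel space of states, an initial state $s_0$, a finite set of actions, and a Markov kernel $\kappa_\alpha$ for each action $\alpha$. We write $\kappa_\alpha U(s)=\int U\,\mathrm d\kappa_\alpha(s,\cdot)$.

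A *strategy* is a measurable map from finite histories to distributions over actions. The *value* of a measurable set of paths is the supremum of its probability over all strategies. Values are *computable* in a class of systems if some algorithm, given a system, an objective and a rational $\varepsilon>0$, returns the value up to $\varepsilon$.

### 2.2 Two real-time models

A timed automaton [4] has locations, clocks, and edges that carry a guard and a set of clocks to reset. A guard is a conjunction of comparisons between a clock and an integer. The automaton is *reactive* if some edge is enabled in every configuration.

In a *DSTA*, a random delay elapses, the controller picks an enabled edge, and this repeats. We only need reactive DSTA in which every delay has law $\mathrm{Exp}(1)$. The states of the controlled STS are the configurations at the moments of choice.

A *GSMDP* has finite sets of control states, events and actions. Each event $e$ has a law $F_e$ with a density on $(0,\infty)$, and each control state $q$ has a non-empty set $\mathbf E(q)$ of running events. When $e$ fires in $q$, the other events of $\mathbf E(q)$ are called *pending*. The controller picks an action $\alpha$, and a control state $q'$ is drawn from a rational distribution $\mathrm{Succ}(q,e,\alpha)$. Then:

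- pending events in $\mathbf E(q')$ keep running, and the other pending events are cancelled;
- the remaining events of $\mathbf E(q')$ are started with fresh independent durations;
- time passes until the next event fires.

A state of the controlled STS is a triple $(q,e,\nu)$, where $\nu$ assigns a number to each pending event. No event is pending in the initial state. There are two standard semantics [13]. In the *non-prophetic* one, $\nu$ gives the ages of the pending events. Their remaining times are then independent, each with its law conditioned on its age. In the *prophetic* one, $\nu$ gives the remaining times. Objectives are ω-regular sets of sequences of control states.

A law is *expolynomial* if its density is proportional to a finite sum $\sum_i c_it^{k_i}\mathrm e^{-\lambda_it}$ on an interval $(\ell,u)$, and is zero elsewhere. Here $k_i\in\mathbb N$, the numbers $c_i$, $\lambda_i$ and $\ell\ge0$ are rational, and $u$ is rational or infinite. The law *has a deadline* if $u<\infty$. Uniform, Erlang, hyperexponential, and shifted or truncated exponential laws with rational parameters are examples, provided a shift leaves the coefficients rational up to a common factor.

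### 2.3 Main results

**Theorem 1.** *Let $\varepsilon\in(0,1)$ be rational. In each of the following classes, it is undecidable whether a reachability objective has value 1 or value at most $\varepsilon$, even under the promise that one of the two holds:*

*(a) reactive DSTA with 75 clocks and $\mathrm{Exp}(1)$ delays;*

*(b) non-prophetic GSMDPs whose only laws are $\mathrm{Exp}(1)$ and $F$, where $F$ is any fixed expolynomial law with a deadline;*

*(c) prophetic GSMDPs whose only law is $\mathrm{Exp}(1)$.*

*In (b) and (c), the number of events is bounded by an absolute constant.*

**Theorem 2.** *For non-prophetic GSMDPs whose laws are expolynomial and have no deadline, the values of ω-regular objectives are computable, and the value 1 problem is decidable.*

**Corollary 3 (Dichotomy).** *Let $\mathcal D$ be a set of expolynomial laws containing $\mathrm{Exp}(1)$. For non-prophetic GSMDPs with laws in $\mathcal D$, the following are equivalent:*

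1. *no law in $\mathcal D$ has a deadline;*
2. *the values of ω-regular objectives are computable;*
3. *reachability values can be approximated within some fixed error smaller than $1/2$;*
4. *the value 1 problem for reachability is decidable.*

### 2.4 Probabilistic automata

We put $d=18$ throughout. A *probabilistic automaton* $\mathcal P$ consists of a finite alphabet $\Gamma$, column-stochastic $d\times d$ matrices $(P_\sigma)_{\sigma\in\Gamma}$, a distribution $\iota\in\mathbb R^d$, and a vector $\phi\in\{-1,1\}^d$. All entries of the $P_\sigma$ and of $\iota$ are positive rationals. For $w=\sigma_1\cdots\sigma_n$, let $P_w=P_{\sigma_n}\cdots P_{\sigma_1}$. The automaton is *non-empty* if $\phi\cdot P_w\iota>0$ for some $w\in\Gamma^*$.

**Lemma 4.** *Non-emptiness of probabilistic automata is undecidable.*

This is a classical result in a convenient normal form (see Appendix A).

## 3 A generic obstruction to approximation

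We fix a probabilistic automaton $\mathcal P$ and an integer $\beta\ge0$, which will depend on the delay laws. We define relays by a list of estimates, and show that their value detects whether $\mathcal P$ is empty.

### 3.1 Relays

For $v\in\mathbb R^d$, write $\bar v=\sum_jv_j$. Add a letter $\#\notin\Gamma$ with $P_\#v=\bar v\,\iota$. Let $D$ be a common denominator of the entries of all the matrices, so that every entry is at least $1/D$. Set
$$L=D+2\beta+5,\qquad \rho=(D+1)L-\beta-1,\qquad \mu=\rho-D-3\beta-5 .$$
Then $\rho\ge DL$ and $\mu\ge D+4$.

A *position* is a vector $\xi=(a,b,c)\in\mathbb R^d\times\mathbb R^d\times\mathbb R$. When non-negative, it describes $2d+1$ coins with biases
$$x_j=\mathrm e^{-a_j},\qquad y_j=\mathrm e^{-b_j},\qquad z=\mathrm e^{-c}.$$
Primed letters will refer to a second position $\xi'$. Define
$$T(\xi)=\mu\bar a+c,\qquad R(\xi)=T(\xi)+\rho\bar b,\qquad H(\xi)=\beta\bar a+(\beta+1)(\bar b+c),$$
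and, for $\sigma\in\Gamma\cup\{\#\}$, the *error*
$$E_\sigma(\xi)=D\,\|P_\sigma a-Lb\|_1+|c-2\bar a| .$$
The parameters are chosen so that
$$H+R-\rho\bar a=(D+1)(L\bar b-\bar a)+(\beta+2)(c-2\bar a).$$
Since $P_\sigma$ preserves sums, this gives
$$|H(\xi)+R(\xi)-\rho\bar a|\le(\beta+2)E_\sigma(\xi).\tag{1}$$

Expanding the absolute values writes $E_\sigma$ as the maximum of a set $\Psi_\sigma$ of $2^{d+1}$ integer linear forms. Their coefficients are at most $D+2$ on $a$, at most $DL$ on $b$, and at most 1 on $c$. Hence:
$$T,\quad R-\phi\cdot b\quad\text{and}\quad R-\psi\ \ (\psi\in\Psi_\sigma)\quad\text{have coefficients in }\mathbb N.\tag{2}$$
For such a form $f$, the number $\mathrm e^{-f(\xi)}$ is a monomial in the biases, so it can be produced by flipping the coins.

Let $\mathrm{Box}(\xi)$ be the closed ball of radius 1 around $\xi$ in the supremum norm. Call $\xi$ *spaced* if $c\ge a_i+5$, $a_i\ge b_j+5$ and $b_j\ge5$ for all $i,j$.

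**Definition 5.** Let $K\ge1$ and $0<\gamma\le1$. A *$(K,\gamma)$-relay* is a controlled STS with five disjoint measurable sets of *key states*: a set $\mathsf{Start}$ containing $s_0$, absorbing sets $\mathsf{Win}$ and $\mathsf{Lose}$, the *opening checkpoints*, and the *inner checkpoints*. Each checkpoint has a non-negative position, which depends measurably on it. From every key state, a further key state is reached almost surely.

Outside checkpoints, all actions have the same effect. At a checkpoint the actions are $\mathsf{quit}$, $(\sigma,\mathsf{go})$ and $(\sigma,\mathsf{stop})$, with $\sigma=\#$ at opening checkpoints and $\sigma\in\Gamma$ at inner ones. Any other action behaves as $\mathsf{quit}$. The next key state obeys the following rules, where $\xi$ is the position of the current checkpoint.

- **(R1)** From $\mathsf{Start}$, it is in $\mathsf{Start}$ or is an opening checkpoint. For each spaced $\zeta$, the probability that it is a checkpoint with position in $\mathrm{Box}(\zeta)$ has a positive lower bound over $\mathsf{Start}$.
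- **(R2)** The action $\mathsf{quit}$ leads to $\mathsf{Start}$. Both $(\sigma,\mathsf{go})$ and $(\sigma,\mathsf{stop})$ lead to $\mathsf{Lose}$ with probability within a factor $K$ of $\mathrm e^{E_\sigma(\xi)-R(\xi)}$.
- **(R3)** The action $(\sigma,\mathsf{stop})$ leads to $\mathsf{Win}$ with probability within a factor $K$ of $\gamma\,\mathrm e^{\phi\cdot b-R(\xi)}$, and otherwise to $\mathsf{Lose}$ or $\mathsf{Start}$.
- **(R4)** The action $(\sigma,\mathsf{go})$ leads to $\mathsf{Lose}$, to $\mathsf{Start}$, or to an inner checkpoint. The sub-probability law $m$ of the position $\xi'$ of that checkpoint satisfies:
  - (i) $x'_j\le y_j+z'$ for all $j$, $m$-almost everywhere;
  - (ii) $m(\mathrm{Box}(\zeta))\le K\gamma\,\mathrm e^{-T(\xi)-H(\zeta)}$ for every $\zeta\in\mathbb R^{2d+1}$;
  - (iii) $m(\mathrm{Box}(\zeta))\ge K^{-1}\gamma\,\mathrm e^{-T(\xi)-H(\zeta)}$ if $\xi$ and $\zeta$ are spaced and the first block of $\zeta$ equals $b$.

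Intuitively, $a$ is a large multiple of the current distribution of $\mathcal P$, and $b$ should be the next distribution at a scale $L$ times smaller. Going on has logarithmic cost $T$, and drawing a given next position has logarithmic cost $H$. By (1), an error-free simulation that went on forever would cost $R$ in total. Rule (R2) makes the risk of losing match this cost exactly, and each error increases the risk. Stopping saves $\phi\cdot b$, which is positive exactly when $\mathcal P$ accepts. The coin $z$ controls the blur that may occur when $y$ is handed on as $x'$.

### 3.2 The value of a relay

**Proposition 6.** *If $\mathcal P$ is non-empty, then reaching $\mathsf{Win}$ has value 1 in every relay.*

*Proof.* Let $w=\sigma_1\cdots\sigma_n$ satisfy $\phi\cdot P_w\iota>0$, and put $\sigma_0=\#$. For a large real $h$ and $0\le t\le n$, define
$$v_0=h\iota,\qquad v_{t+1}=P_{\sigma_t}v_t/L,\qquad \xi_t=(v_t,v_{t+1},2\bar v_t).$$
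Then $E_{\sigma_t}(\xi_t)=0$, and $\phi\cdot v_{n+1}=hL^{-n-1}\phi\cdot P_w\iota$ tends to infinity with $h$.

Call a position *$t$-good* if it differs from $\xi_t$ by at most 2 in each coordinate of the first block, and by at most 1 in the other coordinates. The coordinates of $v_t$ lie between $\bar v_t/D$ and $\bar v_t$, and $\bar v_{t+1}=\bar v_t/L$ with $L>D$. So for large $h$, all good positions are spaced.

An *attempt* runs from $\mathsf{Start}$ to the next key state that is not a checkpoint. Number its checkpoints from 0. At checkpoint $t$, the strategy quits unless the position is $t$-good. If it is, the strategy plays $(\sigma_t,\mathsf{go})$ when $t<n$, and $(\sigma_n,\mathsf{stop})$ when $t=n$.

Fix the first state of an attempt. Let $p_t$ be the probability that checkpoint $t$ is reached and is $t$-good, and put $J_t=p_t\,\mathrm e^{-R(\xi_t)}$. In this proof, implied constants depend neither on $h$ nor on the first state.

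From a $t$-good position $(a,b,c)$ with $t<n$, apply (R4)(iii) to $\zeta=(b,v_{t+2},2\bar v_{t+1})$. All positions in $\mathrm{Box}(\zeta)$ are $(t+1)$-good. Using (1) at $\xi_{t+1}$, we obtain
$$J_{t+1}\gtrsim p_t\,\mathrm e^{-T(\xi_t)-H(\xi_{t+1})-R(\xi_{t+1})}=p_t\,\mathrm e^{-T(\xi_t)-\rho\bar v_{t+1}}=J_t .$$
By (R2), the attempt loses with probability $\lesssim\sum_tJ_t\lesssim J_n$. By (R3), it wins with probability $\gtrsim J_n\,\mathrm e^{\phi\cdot v_{n+1}}$.

Given $\delta>0$, we can thus fix $h$ so that, in every attempt, the probability of losing is at most $\delta$ times that of winning. By (R1), the latter has a positive lower bound. The play therefore ends almost surely in $\mathsf{Win}$ or $\mathsf{Lose}$, and it ends in $\mathsf{Lose}$ with probability at most $\delta$. ∎

The converse must hold against every strategy, including those that accept imprecise positions or use arbitrarily long attempts.

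**Proposition 7.** *From $\mathcal P$, $\beta$ and rationals $K,\varepsilon$, one can compute a rational $\gamma_0>0$ with the following property. If $\mathcal P$ is empty and $\gamma\le\gamma_0$, then reaching $\mathsf{Win}$ has value at most $\varepsilon$ in every $(K,\gamma)$-relay.*

*Proof.* Assume that $\mathcal P$ is empty, and define
$$\Phi(v)=\sup_{w\in\Gamma^*}\phi\cdot P_wv .$$
This function is positively homogeneous and 1-Lipschitz for $\|\cdot\|_1$. It satisfies $\Phi(P_\sigma v)\le\Phi(v)$ for $\sigma\in\Gamma$. By emptiness, $\Phi(P_\#v)\le0$ for $v\ge0$.

Call a non-negative position *$\sigma$-faithful* if $E_\sigma(\xi)+1\le\Phi(b)$. Put
$$M(\xi)=\mathrm e^{\Phi(b)-R(\xi)}\le1,\qquad\theta=\varepsilon/(\mathrm eK).$$
Define a function $W$ on key states as follows. It is 1 on $\mathsf{Win}$ and $-\varepsilon$ on $\mathsf{Lose}$. It is $\theta M(\xi)$ at an inner checkpoint whose position $\xi$ is $\sigma$-faithful for some $\sigma\in\Gamma$. It is 0 elsewhere. We show that $W$ is a supermartingale along the key states when $\gamma$ is small.

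*Step 1: faithful positions.* If $\xi$ is $\sigma$-faithful, then $\Phi(b)\ge1$ and
$$L\Phi(b)\le\Phi(P_\sigma a)+E_\sigma(\xi)\le\Phi(P_\sigma a)+\Phi(b).$$
Hence no position is $\#$-faithful. For $\sigma\in\Gamma$, since $L-1\ge\beta+4$, we get
$$(\beta+4)\Phi(b)\le\Phi(a)\le\bar a .\tag{3}$$
This has two consequences. First, $c\ge2\bar a-E_\sigma(\xi)\ge2\bar a-\Phi(b)+1\ge\bar a+1$, so
$$z\le x_j/\mathrm e\quad\text{for all }j.\tag{4}$$
Second, by (1), faithfulness and (3),
$$\begin{aligned}\log M(\xi)-H(\xi)&\le\Phi(b)-\rho\bar a+(\beta+2)E_\sigma(\xi)\\&\le(\beta+4)\Phi(b)-\rho\bar a-E_\sigma(\xi)\\&\le\Phi(a)-\rho\bar a-E_\sigma(\xi).\end{aligned}\tag{5}$$

*Step 2: the next checkpoint.* Consider a $\mathsf{go}$ action at any checkpoint with position $\xi$, and let $m$ be as in (R4). Suppose that $\xi'$ satisfies (R4)(i) and is $\tau$-faithful, with $\tau\in\Gamma$. By (4), $(1-1/\mathrm e)x'_j\le y_j$, so $a'_j\ge b_j-1$. Therefore $\bar a'-\bar b\ge\|a'-b\|_1-2d$. As $\rho\ge2$ and $\Phi$ is 1-Lipschitz,
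$$\Phi(a')-\rho\bar a'\le\Phi(b)-\rho\bar b+2\rho d-\|a'-b\|_1 .$$
Together with (5) at $\xi'$, this gives
$$M(\xi')\le\mathrm e^{2\rho d+\Phi(b)-\rho\bar b}\,g_\tau(\xi'),\qquad\text{where}\quad g_\tau(\xi')=\mathrm e^{H(\xi')-\|a'-b\|_1-E_\tau(\xi')}.$$

The functions $\log g_\tau$ are Lipschitz on $\mathbb R^{2d+1}$ for the supremum norm, with a constant $\Lambda$ computable from $D$ and $\beta$. So $g_\tau(\xi')$ is at most $\mathrm e^\Lambda$ times the average of $g_\tau$ over $\mathrm{Box}(\xi')$. By Fubini's theorem and (R4)(ii),
$$\int g_\tau\,\mathrm dm\le\frac{\mathrm e^\Lambda}{2^{2d+1}}\int g_\tau(\zeta)\,m(\mathrm{Box}(\zeta))\,\mathrm d\zeta\le\frac{\mathrm e^{\Lambda-T(\xi)}K\gamma}{2^{2d+1}}\int\mathrm e^{-\|a'-b\|_1-E_\tau(\xi')}\,\mathrm d\xi' .$$
Integrating over $c'$, then $b'$, then $a'$ shows that the last integral is at most $2^{2d+1}$. Now sum over $\tau$. With $C_0=|\Gamma|\,\mathrm e^{2\rho d+\Lambda}$, the next checkpoint contributes at most
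$$C_0K\gamma\,\theta M(\xi)\tag{6}$$
to the expectation of $W$.

*Step 3: the supermartingale inequality.* Choose a positive rational $\gamma_0\le\min\{1/(C_0K),\ \theta/K\}$. This choice does not involve $\Phi$.

Let $\gamma\le\gamma_0$, and play $(\sigma,\mathsf{go})$ or $(\sigma,\mathsf{stop})$ at a checkpoint with position $\xi$. The positive part of $W$ at the next key state has expectation at most $\theta M(\xi)$. For $\mathsf{go}$ this follows from (6). For $\mathsf{stop}$ it follows from (R3) and $\phi\cdot b\le\Phi(b)$. By (R2), the expectation of $W$ is therefore at most
$$\theta M(\xi)-\varepsilon K^{-1}\mathrm e^{E_\sigma(\xi)-R(\xi)}=\theta M(\xi)\left(1-\mathrm e^{E_\sigma(\xi)+1-\Phi(b)}\right).$$
If $\xi$ is not $\sigma$-faithful, this is negative. If it is, then $\sigma\ne\#$, so the checkpoint is inner and $W$ equals $\theta M(\xi)$ there. In both cases $W$ does not increase in expectation. After $\mathsf{quit}$, and from $\mathsf{Start}$, the next value of $W$ is 0.

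So under every strategy, the expectation of $W$ at the $n$-th key state is at most $W(s_0)=0$. Since $W\ge\mathbf 1_{\mathsf{Win}}-\varepsilon$, this state is in $\mathsf{Win}$ with probability at most $\varepsilon$. Let $n$ tend to infinity. ∎

## 4 Applications

We now prove Theorem 1. By Lemma 4 and Propositions 6 and 7, it suffices to construct in each class a $(K,\gamma)$-relay for $\mathcal P$, with $\gamma$ as small as desired and with $K$ computable and *independent of $\gamma$*.

In this section, the constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ are computable from $\mathcal P$. They depend neither on $\gamma$ nor on the positions. Each construction provides a *trial* for every form $f(\xi)=\sum_ik_i\xi_i$ listed in (2). A trial is an experiment that succeeds with probability $\asymp\mathrm e^{-f(\xi)}$.

### 4.1 Decision stochastic timed automata

We take $\beta=0$. The moments of choice, called *ticks*, form a Poisson process of rate 1 under every strategy. Outside checkpoints, exactly one edge will be enabled.

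**Coins.** A coin is a pair of clocks $\mathsf g,\mathsf g'$ reset at two consecutive ticks less than one time unit apart. Its *width* is $\mathsf g-\mathsf g'$. We use $2d+1$ coins, and their widths at a checkpoint are $(x,y,z)$. One more clock $\mathsf r$ is reset at each checkpoint. This makes $4d+3=75$ clocks.

For an integer $n$, the guard $\mathsf g>n\wedge\mathsf g'<n$ holds during a time window whose length is the width. To *flip* the coin, the automaton records in its location whether some tick falls in such a window. The probability of heads lies between half the width and the width.

Let $N$ bound the number of flips after a checkpoint, and put $B=3N$. At a checkpoint, each coin will be either *young*, with both clocks in $[0,1)$, or *old*, with both clocks in $(B,B+2)$. The location knows which, and the coins $y_j$ are always young. The $i$-th flip uses $n=3i$ for a young coin and $n=B+3i$ for an old one. In both cases its window lies within $3i-2<\mathsf r<3i$. We also allow *constant flips*, with window $3i-1<\mathsf r<3i$ and probability of heads $1-1/\mathrm e$. The windows are disjoint, so all flips are independent.

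**Actions.** A trial for $f$ flips coin $i$ exactly $k_i$ times, and succeeds if all flips are heads. The action $\mathsf{quit}$ moves to the location $\mathsf{Start}$. After $(\sigma,\mathsf{go})$ or $(\sigma,\mathsf{stop})$, the automaton runs:

- for each $\psi\in\Psi_\sigma$, a trial for $R-\psi$ that also requires heads on one constant flip;
- a final trial, for $T$ after $\mathsf{go}$ and for $R-\phi\cdot b$ after $\mathsf{stop}$, that also requires heads on $n_0$ constant flips.

Put $\gamma=(1-1/\mathrm e)^{n_0}$. The verdict is given at the first tick with $\mathsf r>B$. If one of the first trials succeeded, the automaton moves to $\mathsf{Lose}$. Otherwise, if the final trial failed, it moves to $\mathsf{Start}$. In the remaining case, it moves to $\mathsf{Win}$ after $\mathsf{stop}$ and draws new coins after $\mathsf{go}$.

The probability of $\mathsf{Lose}$ lies between the maximum and the sum of the success probabilities of the first trials. This gives (R2). These trials all fail with probability at least $\exp(-2^{d+1})$. This gives (R3), and shows that new coins are drawn with probability $\asymp\gamma\,\mathrm e^{-T(\xi)}$.

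**Drawing coins.** The first $2d+2$ ticks with $\mathsf r>B$ reset, one by one, the clocks of the coins that held $x$ and $z$. If one of these ticks has $\mathsf r\ge B+1$, the automaton moves to $\mathsf{Start}$. Otherwise the last of them is the next checkpoint. It has one edge per action, and each edge performs the last reset and resets $\mathsf r$.

The new coins are young, and their widths are $(y',z')$. The former $y$-coins are now old and become the $x$-coins. So $x'=y$, which gives (R4)(i).

The new widths are $d+1$ among $2d+2$ independent $\mathrm{Exp}(1)$ variables, restricted to the event that the sum of all of them is less than 1. Their joint density is thus at most 1. It is $\gtrsim1$ where the widths sum to at most $1/2$, which holds on $\mathrm{Box}(\zeta)$ for spaced $\zeta$ because $19\,\mathrm e^{-4}<1/2$. The range of $(y',z')$ allowed by $\mathrm{Box}(\zeta)$ has volume $\asymp\mathrm e^{-H(\zeta)}$. This proves (R4)(ii) and (iii).

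Finally, the edge leaving $\mathsf{Start}$ resets $\mathsf r$. The next $4d+2$ ticks draw all coins in the same way, returning to $\mathsf{Start}$ if $\mathsf r\ge1$. The last of them is an opening checkpoint at which all coins are young. This gives (R1) and proves Theorem 1(a). ∎

### 4.2 Generalized semi-Markov decision processes

#### 4.2.1 A common skeleton

Coins are represented by $2d+1$ events $X_1,\dots,X_d,Y_1,\dots,Y_d,Z$, called *markers*, that are pending at checkpoints. We use three copies of the set of markers in turn, so that a marker about to be started is never already running. Each of $\mathsf{Start}$, $\mathsf{Win}$ and $\mathsf{Lose}$ is a control state with a single exponential event.

In a trial for $f$, each marker $i$ with $k_i>0$ receives a *counter*. This is a fresh exponential event that is restarted whenever it fires, so that it generates a Poisson process. When counter $i$ has fired $k_i$ times, it is cancelled together with its marker. The trial succeeds when this has happened for all these markers. It fails if one of them fires first.

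The action $\mathsf{quit}$ moves to $\mathsf{Start}$. The other actions select uniformly one of $2^{d+1}+1$ branches.

- Each $\psi\in\Psi_\sigma$ has a branch that runs a trial for $R-\psi$. Success leads to $\mathsf{Lose}$.
- The last branch moves to $\mathsf{Start}$ with probability $1-\gamma$. Otherwise, after $\mathsf{stop}$, it runs a trial for $R-\phi\cdot b$, whose success leads to $\mathsf{Win}$. After $\mathsf{go}$, it runs a trial for $T$ in parallel with a *handover*, described below.

A failed trial or handover leads to $\mathsf{Start}$. Once trials are shown to have the right probability, (R2) and (R3) follow. Note that the trial for $T$ does not involve the markers $Y_j$. All counting is done by the control state, so the number of events depends only on $d$.

#### 4.2.2 Non-prophetic controllers and a deadline

Markers have law $F$. Rescale time so that the deadline of $F$ is 1. The exponential events then have some fixed rate $\lambda$.

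Let $G(r)$ be the probability that a marker lasts longer than $1-r$. The density of $F$ agrees with a non-zero analytic function to the left of 1. Hence there is an integer $\beta\ge1$ such that
$$G(r)\asymp r^\beta\qquad(0<r\le1).$$
We use this $\beta$. The *margin* of a marker is 1 minus its age, and the margins at a checkpoint are $(x,y,z)$.

**Trials.** A marker with margin $r$ fires within time $r$. It lasts at least $r/2$ more with probability $G(r/2)/G(r)\gtrsim1$. So the probability that its counter fires $k$ times before it is at most $(\lambda r)^k/k!$, and it is $\gtrsim\mathrm e^{-\lambda}(\lambda r/2)^k/k!$. By independence, a trial for $f$ succeeds with probability $\asymp\mathrm e^{-f(\xi)}$.

**Handover.** Measure time from the checkpoint. Start $d+1$ exponential events, and let $\eta_1,\dots,\eta_d,\Theta$ be their firing times. Let $\tau_j$ be the firing time of $Y_j$. Start new markers as follows:
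$$Z'\text{ at time }0,\qquad X'_j\text{ at time }\tau_j,\qquad Y'_j\text{ at time }\eta_j .$$
The firing at time $\Theta$ is the next checkpoint if, by then, the trial has succeeded, all new markers have been started, and none of them has fired. Otherwise the handover fails. The new margins are
$$z'=1-\Theta,\qquad x'_j=z'+\tau_j,\qquad y'_j=z'+\eta_j .$$
Since $\tau_j\le y_j$, we have (R4)(i).

The trial, the vector $(\tau_j)_j$, the vector $(\eta,\Theta)$ and the durations of the new markers are independent. The vector $(y',z')$ is a volume-preserving affine image of $(\eta,\Theta)$, so its density is at most $\lambda^{d+1}$. Given all the times above, the new markers survive until $\Theta$ with probability
$$G(z')\prod_jG(x'_j)G(y'_j)\asymp\mathrm e^{-\beta(\bar a'+\bar b'+c')}.$$
On $\mathrm{Box}(\zeta)$, the product of this factor with the volume of the range of $(y',z')$ is $\asymp\mathrm e^{-H(\zeta)}$. The branch and the trial contribute a factor $\asymp\gamma\,\mathrm e^{-T(\xi)}$. This proves (R4)(ii).

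For (R4)(iii), let $\xi$ and $\zeta$ be as in that rule. Suppose that the trial succeeds, that $(y',z')$ lies in the range allowed by $\mathrm{Box}(\zeta)$, and that $\tau_j\ge y_j/2$ for all $j$. The last event has probability $\gtrsim1$. Because both positions are spaced:

- the trial ends before time $1/2$, and $\tau_j<1/2$;
- the whole range of $(y',z')$ corresponds to times $0<\eta_j<1/2<\Theta<1$, where the density is $\gtrsim1$;
- $z'\le y_j$, so that $y_j/2\le x'_j\le2y_j$.

If the new markers survive, the handover thus succeeds with $\xi'\in\mathrm{Box}(\zeta)$. Multiplying the same factors as before gives (R4)(iii).

From $\mathsf{Start}$, perform a handover without a trial, with the times $\tau_j$ supplied by $d$ further exponential events. The margins at the resulting opening checkpoint have a positive density on the set where $0<z<x_j<1$ and $z<y_j<1$ for all $j$. This gives (R1) and proves Theorem 1(b). ∎

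#### 4.2.3 Prophetic controllers

All events now have law $\mathrm{Exp}(1)$, and we take $\beta=0$. A marker with remaining time $r$ represents the bias $1-\mathrm e^{-r}$.

**Trials.** Counters are started after the controller has chosen its action. A counter fires $k\ge1$ times within time $r$ with probability between $(1-\mathrm e^{-r/k})^k$ and $(1-\mathrm e^{-r})^k$. By concavity, $1-\mathrm e^{-r/k}\ge(1-\mathrm e^{-r})/k$. So trials have the right probability.

**Handover.** Start new markers $Y'_1,\dots,Y'_d,Z'$ at time 0. Suppose that the trial succeeds at time $\Theta$. This firing is the next checkpoint, provided none of the markers $Y_j$, $Y'_j$, $Z'$ has fired. Each $Y_j$ then takes the role of $X_j$. The last marker of the trial is cancelled whichever action is chosen next, so it has no further effect.

Remaining times decrease, so $x'_j\le y_j$, which gives (R4)(i). Conditionally on the trial and on the survival of the new markers, $(y',z')$ is uniform on $(0,1)^{d+1}$ by memorylessness. This gives (R4)(ii).

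Now let $\xi$ be spaced, and let $r_j\ge y_j$ be the remaining time of $Y_j$. A marker with bias $x\le1/2$ has remaining time at most $2x$. So a successful trial ends at a time
$$\Theta\le2\max_ix_i\le2\,\mathrm e^{-5}y_j\le\min\{1,\ r_j/2\}.$$
Hence $Y_j$ has not fired, and $x'_j\ge1-\mathrm e^{-r_j/2}\ge y_j/2$. The new markers survive with probability at least $\mathrm e^{-(d+1)}$. This gives (R4)(iii).

From $\mathsf{Start}$, start $2d+1$ markers and one more event. If that event fires first, we are at an opening checkpoint with uniformly distributed biases. Otherwise we return to $\mathsf{Start}$. This gives (R1) and proves Theorem 1(c). ∎

*Remark.* Stochastic automata [14, 15] use the prophetic semantics but have no discrete random choice. The construction above can do without one. Every trial has a positive coefficient on $a_1$, so none succeeds before the first firing of the counter of $X_1$. Produce this firing by a race of exponential events whose rates are the probabilities of the branches. The winner is independent of the firing time, and it selects the branch. Until then, run all counters and the handover. Thus the same undecidability holds for stochastic automata with exponential timers.

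## 5 Approximate quantitative analysis without deadlines

We now prove Theorem 2. Fix a non-prophetic GSMDP in which each $F_e$ is expolynomial with support $[\ell_e,\infty)$, and let $\ell^*=\max_e\ell_e$. After a product with a deterministic Muller automaton, the objective is a Muller condition on control states.

### 5.1 A uniform abstraction

Let $F_e^t$ be the law of the remaining time of $e$ at age $t$. Its support is $[\max\{0,\ell_e-t\},\infty)$. Two states $(q,e,\nu)$ and $(q,e,\nu')$ are *$k$-close* if, for each pending event, the two ages differ by at most $1/k$ or are both at least $k$. The next lemma is proved in Appendix B.

**Lemma 8.** *The map $t\mapsto F_e^t$ extends continuously to $[0,\infty]$ for the total variation distance, and $F_e^\infty$ is exponential. There is a computable sequence $\omega_k\to0$ such that the remaining times in two $k$-close states can be coupled to agree with probability at least $1-\omega_k$.*

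By compactness, every interval $I$ with non-empty interior satisfies
$$\inf_{t\ge0}F_e^t(I)>0\ \text{ if }I\subseteq[\ell^*,\infty),\qquad\inf_{t\ge\ell^*}F_e^t(I)>0\ \text{ if }I\subseteq[0,\infty).\tag{7}$$

The abstraction has *vertices* $(q,e)$, and the state $(q,e,\nu)$ lies *over* $(q,e)$. The *successors* of a vertex-action pair $((q,e),\alpha)$ are the vertices $(q',e')$ with $\mathrm{Succ}(q,e,\alpha)(q')>0$ and $e'\in\mathbf E(q')$. No other vertex can follow this pair. There is $p>0$ such that:

> **(U)** From every state and under every action, each successor is reached, after a delay greater than $\ell^*$, with probability at least $p$.

Indeed, it suffices that $e'$ has remaining time in $(\ell^*,\ell^*+1)$ and that the other events have remaining time above $\ell^*+1$. So (U) follows from (7). This is the property that deadlines destroy.

An *end component* is a non-empty set of vertex-action pairs whose successors are all among its vertices, and which is strongly connected. Let $\mathrm{Acc}$ be the set of vertices belonging to an end component whose set of control states satisfies the Muller condition. Let $V(s)$ be the value, from $s$, of reaching a state over $\mathrm{Acc}$.

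**Lemma 9.** *The Muller objective has value $V(s_0)$, and it is decidable whether $V(s_0)=1$. If $s$ and $s'$ are $k$-close, then $|V(s)-V(s')|\le\omega_k$.*

*Proof.* By (U) and the conditional Borel–Cantelli lemma, under every strategy the pairs used infinitely often almost surely form an end component. Conversely, playing uniformly among the pairs of an end component almost surely visits all its vertices infinitely often, and no others. This proves the first claim.

For the second, repeat the following round until nothing changes. Delete the vertices that cannot reach $\mathrm{Acc}$ through remaining pairs, and then delete the pairs with a deleted successor. Over a surviving vertex, playing uniformly among surviving pairs reaches $\mathrm{Acc}$ almost surely, by (U).

Over a vertex deleted in round $i$, we have $V\le1-p^{i-1}$. This is clear for $i=1$. For $i>1$, the play can only reach $\mathrm{Acc}$ by using a pair deleted earlier. That pair leads with probability at least $p$ to a vertex deleted earlier, and induction applies. So $V(s_0)=1$ exactly when the initial vertex survives.

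For the last claim, a strategy for $s$ can be played from $s'$ by shifting the ages of the initially pending events. When the coupling of Lemma 8 succeeds, the two plays visit the same vertices. ∎

### 5.2 The value in end components

From now on, plays stop at $\mathrm{Acc}$. A *component* is a maximal end component among those that avoid $\mathrm{Acc}$. Distinct components have disjoint sets of vertices. A pair is *internal* if it belongs to a component.

Unlike in a finite system, $V$ need not be constant over a component, because the play may enter it with ages that cannot be recreated inside. To track this, we add *marks* to states. After a non-internal pair, all events pending in the next state are marked. After an internal pair, no mark is added. An event loses its mark when it fires or is cancelled. Marks do not affect $V$.

A state is *settled in $C$* if it lies over the component $C$ and has no marks. It is *feasible* if it ends a finite path from $s_0$ that follows successors, has positive delays, and fires each event $e$ at an age greater than $\ell_e$. From a feasible state, almost surely only feasible states are visited. Let $\mathcal S_C$ be the set of feasible states settled in $C$.

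**Lemma 10.** *If $s^*\in\mathcal S_C$, then $V(s)\ge V(s^*)$ for every state $s$ over $C$. In particular, $V$ is constant on $\mathcal S_C$.*

*Proof.* Take a path witnessing that $s^*$ is feasible, and consider its longest suffix that uses only internal pairs. This suffix lies over $C$. Let $v$ be its first vertex and $t_1,\dots,t_n$ its delays. All events pending in its first state are marked. Hence every event pending in $s^*$ was started within the suffix, and its age is a sum $t_i+\dots+t_n$.

Call a state over $v$ *ripe* if all its ages are at least $\ell^*$. Fix $k$, and replay the actions of the suffix from a ripe state. Consider the following conditions:

- the same control states are drawn;
- each initially pending event that fires in the suffix has a remaining time very close to the one it has there;
- each event that is started and fires in the suffix has a duration very close to the one it has there;
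- every other event lasts for more than $t_1+\dots+t_n+1$ further time units.

The remaining times in the second item are positive, and the durations in the third exceed the corresponding $\ell_e$. By (7) and independence, the conditions hold with a probability that is bounded below over all ripe states. With small enough tolerances, they force the same sequence of vertices and a final state that is $k$-close to $s^*$.

From any state over $C$, playing uniformly among the pairs of $C$ almost surely reaches a ripe state, by (U). A failed replay also stays over $C$. By repeating, the controller almost surely reaches a state that is $k$-close to $s^*$. From there it imitates a strategy for $s^*$, as in Lemma 9. Hence $V(s)\ge V(s^*)-\omega_k$ for every $k$. ∎

### 5.3 The approximation scheme

For a measurable function $U$ from marked states to $[0,1]$, define
$$\mathcal BU(s)=\begin{cases}1&\text{if $s$ lies over }\mathrm{Acc},\\ \sup\{\kappa_\alpha U(s^*): s^*\in\mathcal S_C,\ \alpha\text{ not internal at }s^*\}&\text{if $s$ is settled in }C,\\ \max_\alpha\kappa_\alpha U(s)&\text{otherwise,}\end{cases}$$
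with $\sup\emptyset=0$. The operator $\mathcal B$ is monotone. Put $U_n^-=\mathcal B^n0$ and $U_n^+=\mathcal B^n1$.

**Lemma 11.** *On feasible states, $U_n^-\le V\le U_n^+$ for every $n$.*

*Proof.* It suffices to show that $V=\mathcal BV$ on feasible states. Outside $\mathrm{Acc}$, the function $V$ satisfies the Bellman equation $V=\max_\alpha\kappa_\alpha V$ [12, Chapter 9]. So only the case $s\in\mathcal S_C$ needs an argument.

For $s^*\in\mathcal S_C$, Lemma 10 gives $V(s)=V(s^*)\ge\kappa_\alpha V(s^*)$. Hence $V(s)\ge\mathcal BV(s)$. Conversely, a play from $s$ stays in $\mathcal S_C$ as long as it uses internal pairs. To reach $\mathrm{Acc}$, it must use a first non-internal action $\alpha$ at some $s^*\in\mathcal S_C$. It then succeeds with conditional probability at most $\kappa_\alpha V(s^*)$. Hence $V(s)\le\mathcal BV(s)$. ∎

**Lemma 12.** *The difference $\Delta_n=U_n^+-U_n^-$ converges uniformly to 0.*

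*Proof.* Form a finite structure whose *nodes* are vertices together with a set of marks. Merge the unmarked nodes of each component $C$ into one node. Nodes over $\mathrm{Acc}$ have no choice. The choices at the merged node of $C$ are the non-internal pairs at vertices of $C$. At the other nodes, the choices are all the actions.

We claim that this structure has no end component. Suppose it has one. Forget the marks, and add the internal pairs of every component whose merged node it contains. The result is an end component of the abstraction that avoids $\mathrm{Acc}$, so all its pairs are internal. The supposed end component therefore contains no merged node, and each of its nodes has a mark. Its choices never add marks. Moreover, each choice has a successor with fewer marks, since a marked event is either cancelled or can fire next. This contradicts strong connectivity.

Let $Z_1$ be the set of nodes without a choice. Let $Z_{i+1}$ consist of $Z_i$ and the nodes at which every choice has a successor in $Z_i$. Some $Z_N$ contains all nodes, since otherwise the remaining nodes would contain an end component.

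The sequence $(\Delta_n)$ is non-negative and non-increasing. Let $\delta=\sup\Delta_n$. We show by induction on $i$ that $\Delta_{n+i}\le(1-p^{i-1})\delta$ over $Z_i$. Over $Z_1$, we have $\Delta_{n+1}=0$. Over $Z_{i+1}\setminus Z_i$, property (U) gives
$$\Delta_{n+i+1}\le p(1-p^{i-1})\delta+(1-p)\delta=(1-p^i)\delta .$$
Over $Z_i$ the same bound follows from monotonicity. Thus $\sup\Delta_{n+N}\le(1-p^{N-1})\sup\Delta_n$. ∎

*Proof of Theorem 2.* Lemma 9 settles the value 1 problem. By Lemmas 11 and 12, the sequences $U_n^-(s_0)$ and $U_n^+(s_0)$ enclose the value and converge to it. It remains to compute their terms to any precision.

When the coupling of Lemma 8 succeeds, $k$-close states with the same marks have $k$-close successors with the same marks. By induction, $U_n^\pm$ therefore varies by at most $n\omega_k$ between such states, and $\kappa_\alpha U_n^\pm$ by at most $(n+1)\omega_k$. If $U_n^\pm$ is computable, then so is $\kappa_\alpha U_n^\pm$, by numerical integration against explicit densities.

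To compute the suprema over $\mathcal S_C$, cut each age axis into the intervals $[i/k,(i+1)/k)$ below $k$ and the interval $[k,\infty)$. Feasible states are the reachable configurations of a timed automaton with rational constants. It has one clock per event and one clock that enforces positive delays. Reachability in timed automata is decidable [4], so we can decide which cells meet $\mathcal S_C$. Evaluating $\kappa_\alpha U_n^\pm$ at one rational point of each such cell gives the supremum up to $(n+1)\omega_k$.

The algorithm increases $n$ and the numerical precision until the two bounds are close enough. ∎

## 6 A guided tour of controlled systems

The table summarizes the results. All laws are expolynomial, and $\mathrm{Exp}(1)$ is always available.

| Model | Approximating the value | Value 1 | Section |
|---|---|---|---|
| Non-prophetic GSMDPs, no deadline | possible to any precision | decidable | 5 |
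| Non-prophetic GSMDPs, any law with a deadline | impossible below error 1/2 | undecidable | 4.2.2 |
| Prophetic GSMDPs | impossible below error 1/2 | undecidable | 4.2.3 |
| Reactive DSTA | impossible below error 1/2 | undecidable | 4.1 |

The negative results do not come from a lack of recurrence. In all three constructions, a checkpoint is followed by another one with probability at most $\gamma$. So $\mathsf{Start}\cup\mathsf{Win}\cup\mathsf{Lose}$ is an attractor, uniformly over all strategies, and the system forgets its past there. This is the kind of recurrence on which [6] relies.

They also rule out convergent over-approximation. Suppose that an algorithm produced upper bounds converging to the value in one of the three hard classes. Waiting for a bound below 1 would then semi-decide the emptiness of probabilistic automata. Since non-emptiness is semi-decidable, this contradicts Lemma 4.

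## 7 Conclusion

A single controller is enough to make the tame real-time models of [6] inapproximable. For non-prophetic GSMDPs with expolynomial delays, the boundary is exact. Without deadlines, every possible transition has a probability bounded below, and values are computable. With a deadline, the controller can select transitions of arbitrarily small probability, and their exponents can carry a computation.

Two questions remain. We have not optimized the number of clocks, and the value 1 problem for DSTA is open between the one clock of [7] and the 75 used here. Theorem 1 also applies to two-player games, but we do not know whether Theorem 2 extends to them.

## References

[1] P. A. Abdulla, N. Ben Henda, R. Mayr. Decisive Markov chains. *Logical Methods in Computer Science* 3(4), 2007.

[2] S. Akshay, P. Bouyer, S. N. Krishna, L. Manasa, A. Trivedi. Stochastic timed games revisited. *MFCS*, 2016. arXiv:1607.05671.

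[3] L. de Alfaro. *Formal Verification of Probabilistic Systems*. PhD thesis, Stanford University, 1997.

[4] R. Alur, D. L. Dill. A theory of timed automata. *Theoretical Computer Science* 126(2), 1994.

[5] N. Bertrand, P. Bouyer, T. Brihaye, P. Fournier, P. Vandenhove. Decisiveness for countable MDPs and insights for NPLCSs and POMDPs. arXiv:2008.10426.

[6] N. Bertrand, P. Bouyer, T. Brihaye, P. Carlier. When are stochastic transition systems tameable? *Journal of Logical and Algebraic Methods in Programming* 99, 2018.

[7] N. Bertrand, T. Brihaye, B. Genest. Deciding the value 1 problem for reachability in 1-clock decision stochastic timed automata. *QEST*, 2014.

[8] N. Bertrand, S. Schewe. Playing optimally on timed automata with random delays. *FORMATS*, 2012.

[9] P. Bouyer, V. Forejt. Reachability in stochastic timed games. *ICALP*, 2009.

[10] T. Brázdil, J. Krčál, J. Křetínský, A. Kučera, V. Řehák. Stochastic real-time games with qualitative timed automata objectives. *CONCUR*, 2010.

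[11] V. D. Blondel, V. Canterini. Undecidable problems for probabilistic automata of fixed dimension. *Theory of Computing Systems* 36, 2003.

[12] D. P. Bertsekas, S. E. Shreve. *Stochastic Optimal Control: The Discrete-Time Case*. Academic Press, 1978.

[13] P. R. D'Argenio, M. Gerhold, A. Hartmanns, S. Sedwards. A hierarchy of scheduler classes for stochastic automata. *FoSSaCS*, 2018.

[14] P. R. D'Argenio, J.-P. Katoen. A theory of stochastic systems, Part I: Stochastic automata. *Information and Computation* 203(1), 2005.

[15] P. R. D'Argenio, A. Hartmanns, A. Petri. Effective stochastic automata model checking by interval abstraction. arXiv:2607.00782, 2026.

[16] K. Etessami, M. Yannakakis. Recursive Markov decision processes and recursive stochastic games. *Journal of the ACM* 62(2), 2015.

[17] H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. *ICALP*, 2010.

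[18] G. Rote. Probabilistic finite automaton emptiness is undecidable for a fixed automaton. arXiv:2412.05198, 2024.

[19] K. Grover, J. Křetínský, T. Meggendorfer, M. Weininger. Anytime guarantees for reachability in uncountable Markov decision processes. *CONCUR*, 2022.

[20] Q. Guilmant, J. Ouaknine. Inapproximability in weighted timed games. *CONCUR*, 2024.

[21] S. Haddad, B. Monmege. Interval iteration algorithm for MDPs and IMDPs. *Theoretical Computer Science* 735, 2018.

[22] M. Kwiatkowska, G. Norman, R. Segala, J. Sproston. Verifying quantitative properties of continuous probabilistic timed automata. *CONCUR*, 2000.

[23] O. Madani, S. Hanks, A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. *Artificial Intelligence* 147, 2003.

[24] I. Tkachev, A. Mereacre, J.-P. Katoen, A. Abate. Quantitative model-checking of controlled discrete-time Markov processes. *Information and Computation* 253, 2017.

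[25] H. L. S. Younes, R. G. Simmons. Solving generalized semi-Markov decision processes using continuous phase-type distributions. *AAAI*, 2004.

## Appendix

### A Technical result of Section 2

*Proof of Lemma 4.* It is undecidable whether a 7-state probabilistic automaton with rational probabilities accepts some word with probability greater than $1/7$. This is [18, Theorem 1(a)], which improves earlier fixed-dimension results such as [11].

Halve the initial distribution, and add two absorbing states: an accepting one with initial mass $3/7$, and a rejecting one with initial mass $1/14$. The threshold becomes $1/2$. Let $\phi$ be 1 on accepting states and $-1$ elsewhere. The question is now whether $\phi\cdot P_w\iota>0$ for some $w$, in dimension 9.

To make all entries positive, let $J$ be the $18\times18$ matrix and $o\in\mathbb R^{18}$ the vector whose entries all equal $1/18$. Put
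$$P'_\sigma=\tfrac12\,\mathrm{diag}(P_\sigma,P_\sigma)+\tfrac12J,\qquad\iota'=\tfrac12(\iota,0)+\tfrac12o,\qquad\phi'=(\phi,-\phi).$$
By induction on $|w|$, the difference between the two halves of $P'_w\iota'$ is $2^{-|w|-1}P_w\iota$. So $\phi'\cdot P'_w\iota'$ and $\phi\cdot P_w\iota$ have the same sign. ∎

### B Technical result of Section 5

*Proof of Lemma 8.* Let $f$ be the density of $F_e$. The density of $F_e^t$ is the normalization of $r\mapsto f(t+r)$ on $(0,\infty)$. For non-negative functions $g,g'$ with positive finite integrals, the total variation distance between their normalizations is at most $\|g-g'\|_1/\|g\|_1$.

Isolating the dominant term of $f$, we can write, for $t>\max\{1,\ell_e\}$,
$$f(t)=c\,t^n\mathrm e^{-\lambda t}\,(1+O(1/t)),$$
with $c,\lambda>0$ and a computable implied constant. Hence
$$\frac{f(t+r)}{c\,t^n\mathrm e^{-\lambda t}}=\mathrm e^{-\lambda r}(1+r/t)^n\,(1+O(1/t)).$$
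As a function of $r$, this is within $O(1/t)$ of $\mathrm e^{-\lambda r}$ in $L^1$. So $F_e^t$ is within $O(1/t)$ of $\mathrm{Exp}(\lambda)$, again with a computable constant.

Moreover, $f$ has at most one jump and is otherwise smooth with an integrable derivative. Its variation therefore has a computable bound $A$, and $\|f(t+\cdot)-f(t'+\cdot)\|_1\le A|t-t'|$. On each interval $[0,t_0]$, the map $t\mapsto F_e^t$ is thus Lipschitz with the computable constant $A/F_e((t_0,\infty))$.

Together, the two estimates give continuity on $[0,\infty]$ with a computable modulus. Take a maximal coupling for each pending event, and let $\omega_k$ be the sum of the resulting bounds over all events. ∎
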